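# The Ponzano–Regge formula, uniformly in all six spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ponzano–Regge formula for the Wigner $6j$ symbol has been proved for a fixed nondegenerate tetrahedron that is scaled to infinity. We remove the scaling hypothesis. For every Euclidean $6j$ symbol, the error relative to the amplitude is at most an absolute constant times $F_1F_2F_3F_4/V^3$, where $V$ is the volume and the $F_i$ are the face areas. This order is optimal, and the expansion is uniform to all orders. We also prove an upper bound of sharp order for every $6j$ symbol, and an Airy formula, with a uniform error term, across the transition from Euclidean to Minkowskian tetrahedra.

## 1. Introduction

Label the edges of a tetrahedron by spins $j_e\in\frac12\mathbb Z_{\ge0}$. We always assume that the spins are *admissible*: the three spins on each face satisfy the triangle inequalities and have an integer sum. Write $\{6j\}$ for the Wigner symbol and put $\ell_e=j_e+\frac12$.

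With edge lengths $\ell_e$, the four faces are nondegenerate triangles. Let $\Pi=F_1F_2F_3F_4$ be the product of their areas, and let $V^2$ be the squared volume given by the Cayley–Menger formula. The spins are *Euclidean* if $V^2>0$ and *Minkowskian* if $V^2<0$. The value $V=0$ does not occur (Lemma 2). In the Euclidean case let $\theta_e$ be the exterior dihedral angles and put $S=\sum_e\ell_e\theta_e$.

### 1.1 Previous results

Ponzano and Regge [PR] proposed the formula
$$\{6j\}\approx(12\pi V)^{-1/2}\cos(S+\pi/4).$$
Roberts [R] proved it for spins $kj_e$, with $j$ fixed and $k\to\infty$. Gurau [G] derived the same statement from Racah's sum, and Charles [C] proved it using Toeplitz operators; see also [FL, CM]. Dupuis and Livine [DL] computed corrections. Garoufalidis and van der Veen [GV] proved that a complete asymptotic expansion exists along every ray, including flat and Minkowskian ones.

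In these results the constants depend on the shape of the tetrahedron, and they are not controlled when the shape degenerates. Some other special limits have been treated through Racah polynomials [CIS, W].

Approximations near flat tetrahedra were derived by semiclassical arguments, without error bounds, in [PR], by Schulten and Gordon [SG], and by Littlejohn and Yu [LY]. The standard estimate valid for all spins is the unitarity bound
$$4\ell_e\ell_{\bar e}\,\{6j\}^2\le1\qquad(\bar e\text{ the edge opposite to }e).\tag{1}$$

### 1.2 New results

The constants below do not depend on any of the six spins. We do not compute their numerical values.

**Theorem 1.** *For all Euclidean spins, with $N=V^3/\Pi$,*
$$\Big|\sqrt{12\pi V}\,\{6j\}-\cos\Big(S+\frac\pi4\Big)\Big|\le \frac CN=C\,\frac{F_1F_2F_3F_4}{V^3}.$$
*More generally, there are algebraic functions $c_m(\ell)$, homogeneous of degree $-m$, with $c_0=1$ and $|c_m|\le C_mN^{-m}$, such that for every $M\ge1$*
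$$\Big|\sqrt{12\pi V}\,\{6j\}-\operatorname{Re}\Big(e^{i(S+\pi/4)}\sum_{m<M}c_m(\ell)\Big)\Big|\le C_MN^{-M}.$$

For spins $kj_e$ with a fixed nondegenerate Euclidean shape, $N$ is of order $k$. Schläfli's identity $\partial S/\partial\ell_e=\theta_e$ then gives the theorem of [R, G]. Theorem 1 also covers degenerating shapes. Two examples:

* If all edges are $O(k)$, the error tends to zero as soon as $V/k^{8/3}\to\infty$.
* If one edge has length $m\le k$, the others are $O(k)$, and $V$ is of order $mk^2$, the error is $O(1/m)$ however large $k$ is.

The other two theorems need more notation. Let $v_1\le v_2\le v_3\le v_4$ be the perimeters of the faces, and let $p_1\le p_2\le p_3$ be the perimeters of the three 4-cycles, all measured with the lengths $\ell_e$. Put $p_0=0$ and
$$W(x)=\prod_{i=1}^4(x-v_i),\qquad P(x)=\prod_{j=0}^3(x-p_j),\qquad Q=W-P .$$
We call $I_L=(v_3,v_4)$ and $I_R=(p_1,p_2)$ the *gaps*; either may be empty. Put $E=\mathbb R\setminus(I_L\cup I_R)$. The polynomial $Q$ is quadratic, and we name its roots $x_*$ and $x'$ as follows.

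* In the Euclidean case, $\operatorname{Im}x_*>0$ and $x'=\bar x_*$. We put $\beta=0$.
* In the Minkowskian case, both roots lie in the same gap (Lemma 2), and $x_*$ is the one nearer to $[v_4,p_1]$. We put $\beta=\frac12\big|\int_{x_*}^{x'}\log(P/W)\,dx\big|$.

**Theorem 2.** *For all admissible spins,*
$$|\{6j\}|\le\frac{C\,e^{-\beta}}{|V|^{1/2}+(F_1F_2F_3F_4)^{1/6}} .$$

Next put
$$n=p_1-v_4,\qquad d=\operatorname{dist}(x_*,E),\qquad\Lambda=\min(n,d).$$
In the Euclidean case let $\xi=\min(S-\pi v_4,\ \pi p_1-S)$, which is positive by (22) below, and let $\zeta=-(3\xi/2)^{2/3}$. We say the spins are of *left type* if the first entry attains the minimum.

In the Minkowskian case let $\xi=\beta$ and $\zeta=(3\xi/2)^{2/3}$. Here left type means $x_*\in I_L$.

Put $\varepsilon=(-1)^{v_4+1/2}$ for left type and $\varepsilon=(-1)^{p_1}$ otherwise.

**Theorem 3.** *There is an absolute constant $C_0$ such that, for all admissible spins with $\Lambda\ge C_0$,*
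$$\{6j\}=\varepsilon\,\frac{|\zeta|^{1/4}}{\sqrt{12|V|}}\left[\operatorname{Ai}(\zeta)+O\!\left(\frac{e^{-\beta}}{\Lambda\,(1+|\zeta|)^{1/4}}\right)\right],$$
*with an absolute implied constant.*

Suppose $\ell/k$ stays in a compact set of edge lengths whose faces are nondegenerate. Then $\Lambda$ is of order $k$, by Lemma 2(b) and continuity. So one formula, with relative error $O(1/k)$, covers Euclidean, nearly flat and Minkowskian shapes. It is a rigorous form of the Airy approximations of [PR, SG].

To my knowledge Theorems 1–3 are new. Section 9 shows that the orders in Theorems 1 and 2 cannot be improved.

The starting point, Racah's sum with its quadratic saddle equation, is that of [G]. The cubic normal form in Section 8 is the method of Chester, Friedman and Ursell [CFU]. The main new ingredients are the exact identity (9), the determination of the true large parameter in Lemma 4, and the control of the whole steepest descent contour in Lemmas 5 and 6.

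**Conventions.** The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants, and $c$ denotes a small positive absolute constant. We write $x=X+iY$, and $\mathbb H$ is the open upper half-plane. On $\overline{\mathbb H}$, arguments are taken in $[0,\pi]$. We use Stirling's series, Laplace's method and the asymptotics of $\operatorname{Ai}$ as in [O].

## 2. Racah's sum as a contour integral

We have $v_i\in\mathbb Z+\frac12$, $p_j\in\mathbb Z$, and
$$T:=\sum v_i=\sum p_j=2\sum\ell_e .$$
The twelve differences $p_j-v_i$ with $j\ge1$ are the numbers $\ell_a+\ell_b-\ell_c$, where $a,b,c$ bound a face. Hence $n\ge\frac12$. Also $v_1=\sum_{j\geq1}(p_j-v_{j+1})\ge3n$. By Heron's formula,
$$\prod_{i=1}^4\prod_{j=0}^3|p_j-v_i|=(256\,\Pi)^2.\tag{2}$$
Direct expansion [G, §3.3] gives
$$Q=Ax^2-A_1x+A_2,\qquad A=2\sum_{\{e,\bar e\}}\ell_e\ell_{\bar e},\qquad 4AA_2-A_1^2=576V^2.\tag{3}$$

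In Racah's formula [G, eq. (1)], replace the summation index $t$ by $x=t+\frac74$. It becomes
$$\{6j\}=D\sum_{x\in(\mathbb Z-\frac14)\cap(v_4,p_1)}(-1)^{x+1/4}\,G(x),$$
where $D>0$ and
$$G(x)=\frac{\Gamma(x+\frac14)}{\prod_i\Gamma(x-v_i+\frac34)\prod_{j\ge1}\Gamma(p_j-x+\frac34)},\qquad
D^2=\frac{\prod_i\prod_{j\ge1}\Gamma(p_j-v_i+\frac12)}{\prod_i\Gamma(v_i+\frac12)} .$$

The function $G$ is entire and vanishes at all other points of $\mathbb Z-\frac14$. So the poles of
$$K(x)=\frac{\pi G(x)}{\sin\pi(x+\frac14)}$$
are exactly the points of summation, and the residues are the terms of the sum. Since $K$ is real on $\mathbb R$,
$$\{6j\}=-\frac D\pi\operatorname{Im}\int_\gamma K(x)\,dx\tag{4}$$
for every path $\gamma$ through $\mathbb H$ from a real point $\le v_4$ to a real point $\ge p_1$.

Let $Z$ be the multiset of the eight points $v_i,p_j$; note that $Z\subset E$. On $\overline{\mathbb H}$ define
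$$f(x)=\sum_{j=0}^3(x-p_j)\log(x-p_j)-\sum_{i=1}^4(x-v_i)\log(x-v_i)-2\pi ix+\pi iT,$$
$$a(x)=\prod_{z\in Z}(x-z)^{-1/4},\qquad \hat a(x)=\prod_{z\in Z}(1+|x-z|)^{-1/4}.$$
For real $s$ put
$$h(s)=\#\{j:p_j>s\}-\#\{i:v_i>s\}-2 .$$
Then $h=1$ on $(v_4,p_1)$, $h=0$ on the gaps, and $-3\le h\le-1$ outside $[v_3,p_2]$.

**Lemma 1.** *Let $x\in\overline{\mathbb H}$ and $q=e^{2\pi i(x+1/4)}$.*

(a) *If $\operatorname{dist}(x,Z)\ge1$, then*
$$K=\frac{i}{4\pi^2}\,a\,e^{f}\,(1-q)^{-h(X)}\,e^{O(1/\operatorname{dist}(x,Z))}.$$

(b) *If $x$ has distance at least $1/200$ from the poles of $K$, then $|K|\lesssim\hat a\,e^{\operatorname{Re}f}$. At a pole, the residue obeys the same bound.*

*Proof.* The reflection formula gives
$$K=\frac{i}{4\pi^2}e^{\pi iT-2\pi ix}(1-q)^2\,\frac{\prod_{j=0}^3\Gamma(x-p_j+\frac14)}{\prod_{i=1}^4\Gamma(x-v_i+\frac34)} .$$
Let $\nu\in\{\frac14,\frac34\}$, $z\in\overline{\mathbb H}$ and $|z|\ge1$. If $\operatorname{Re}z\ge0$, then
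$$\Gamma(z+\nu)=\sqrt{2\pi}\,z^{z+\nu-1/2}e^{-z}e^{O(1/|z|)}.$$
If $\operatorname{Re}z<0$, reflection gives the same expression, with the same Stirling series, divided by $1-e^{2\pi i(z+\nu)}$. For each of our eight factors this divisor is $1-q$. This proves (a).

By compactness for $|z|\le1$, it follows that on all of $\overline{\mathbb H}$
$$|\Gamma(z+\nu)|\asymp\frac{|z^ze^{-z}|\,(1+|z|)^{\nu-1/2}}{\min\big(1,\operatorname{dist}(z+\nu,\mathbb Z_{\le0})\big)} .$$
Also $|1-q|\asymp\Delta:=\min(1,\operatorname{dist}(x,\mathbb Z-\frac14))$. Hence $|K|\asymp\hat a\,e^{\operatorname{Re}f}\Delta^m$, where $m$ is the order of $K$ at a nearest point of $\mathbb Z-\frac14$. We have $m=-1$ at the poles and $m\ge0$ otherwise. This proves (b). ∎

We record some properties of $f$. It is continuous on $\overline{\mathbb H}$, and $f=-2\pi ix+O(1)$ at infinity. Moreover
$$f'(x)+2\pi i=\sum_j\log(x-p_j)-\sum_i\log(x-v_i)=\int_{\mathbb R}\frac{h(s)+2}{s-x}\,ds.\tag{5}$$
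On the real axis,
$$\operatorname{Im}f'(s)=\pi h(s)\quad(s\notin Z),\qquad \operatorname{Im}f(s)=\pi s\quad(v_4\le s\le p_1).\tag{6}$$
From (5), for $x$ and $\tilde x$ in $\mathbb H$ or in the gaps,
$$\operatorname{Im}f'(x)=Y\int\frac{h(s)\,ds}{|s-x|^2},\qquad
f'(x)-f'(\tilde x)=(x-\tilde x)\int\frac{h(s)\,ds}{(s-x)(s-\tilde x)},\tag{7}$$
$$f''(x)=\sum_j\frac1{x-p_j}-\sum_i\frac1{x-v_i}=\int\frac{h(s)\,ds}{(s-x)^2}.\tag{8}$$
Finally, $e^{f'/2}=-Pa^2$ and $e^{-f'/2}=-Wa^2$. Therefore
$$e^{f'}=P/W,\qquad 2\sinh(f'/2)=Q\,a^2 .\tag{9}$$

## 3. The saddle points

**Lemma 2.** (a) *For admissible spins, $V\ne0$.*

(b) *For any real edge lengths with nondegenerate faces, the zeros of $f'$ in $\overline{\mathbb H}$ are exactly the roots of $Q$ there. If the roots are real, both lie in the same gap.*

*Proof.* (a) Write $16Q(y/2)=B_0y^2-B_1y+B_2$. The numbers $2v_i$ are odd with sum $2T$, and the numbers $2p_j$ are even. Hence
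$$B_2\text{ is odd},\qquad B_0\equiv2T^2-2\pmod4,\qquad B_1\equiv2TB_2\pmod 8 .$$
If $T$ is even, then $4B_0B_2\equiv8\pmod{16}$, which is not a square. If $T$ is odd, then $16$ divides $4B_0B_2$ but not $B_1^2$. So the discriminant is nonzero.

(b) We have $Q(v_i)=-P(v_i)>0$ and $Q(p_j)=W(p_j)>0$. So no point of $Z$ is a root or lies between two real roots. By (9), every zero of $f'$ is a root of $Q$.

Conversely, at a root $x$, the number $g(x)=f'(x)+2\pi i$ lies in $2\pi i\mathbb Z$. Since $-\pi\le\operatorname{Im}g\le3\pi$, it suffices to exclude $g(x)=0$. Because $\int(h+2)\,ds=0$,
$$(x-v_1)\,g(x)=\int\frac{(h(s)+2)(s-v_1)}{s-x}\,ds .$$
The numerator is nonnegative and supported in $[0,p_3]$. So $g\ne0$ on $\mathbb H$ and on $\mathbb R\setminus[0,p_3]$. For $x\in(v_1,v_2)$ the integrand in (5) is nonnegative, so $g(x)>0$. At the remaining real points, $\operatorname{Im}g=\pi(h+2)\ne0$.

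Thus $f'(x)=0$. If $x$ is real, this forces $h(x)=0$, so $x$ lies in a gap. ∎

Put
$$f_*=f(x_*),\qquad a_*=a(x_*),\qquad \eta=\tfrac12|x_*-x'|=\frac{12|V|}{A},\qquad\kappa=A|a_*|^2 .$$
By (9),
$$f''(x_*)=Q'(x_*)\,a_*^2,\qquad |f''(x_*)|=2\kappa\eta=24|V|\,|a_*|^2.\tag{10}$$

On $I_L$ we have $a=-|a|$, and on $I_R$ we have $a=-i|a|$. So in the Minkowskian case $f''(x_*)>0$, and $\operatorname{Re}f(x')=\operatorname{Re}f_*+2\beta$. In the Euclidean case we set $\operatorname{Re}f(x')=\operatorname{Re}f_*$ and $|a(x')|=|a_*|$.

At a root of $Q$ we have $|a|^{-2}=|P|=|W|$. Also $|x_*-z||x'-z|=Q(z)/A$ for $z\in Z$. Hence (2) gives
$$|a_*\,a(x')|=\frac{A^2}{256\,\Pi},\qquad\text{and, in the Euclidean case,}\qquad\kappa\eta^3=\tfrac{27}4N.\tag{11}$$

**Lemma 3.** (a) $D=4\pi^2\exp\big(-\operatorname{Re}f_*-\beta+O(1/n)\big)$.

(b) *In the Euclidean case, $\operatorname{Im}f_*=S$.*

*Proof.* At a zero of $f'$,
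$$f(x)=\sum_iv_i\log(x-v_i)-\sum_jp_j\log(x-p_j)+\pi iT.\tag{12}$$

(a) Adding the real parts of (12) at the two roots gives
$$2\operatorname{Re}f_*+2\beta=\sum_iv_i\log Q(v_i)-\sum_jp_j\log Q(p_j)=-\sum_{i,j}(p_j-v_i)\log|p_j-v_i| .$$
Now apply $\Gamma(u+\frac12)=\sqrt{2\pi}\,u^ue^{-u}e^{O(1/u)}$ to the sixteen factors of $D^2$. Each has $u=|p_j-v_i|\ge n$, and the linear terms in the exponent cancel.

(b) This is the phase computation of [G]. We give a short proof that also fixes the branches. It applies to any nondegenerate Euclidean tetrahedron.

Fix an edge $e$ of length $\ell$. Let $v,v'$ be the perimeters, and $F,F'$ the areas, of the two faces containing $e$. Let $p,p'$ be the perimeters of the two 4-cycles containing $e$. By (12), $\operatorname{Im}f_*=\sum\ell_e\varphi_e$, where
$$\varphi_e=\arg(x_*-v)+\arg(x_*-v')+2\pi-\arg(x_*-p)-\arg(x_*-p') .$$

Put $W_1=(x-v)(x-v')$, $P_1=(x-p)(x-p')$, $W_2=W/W_1$ and $P_2=P/P_1$. There are real numbers $\alpha_1,\alpha_2$ with
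$$W_1-P_2=-2\ell(x-\alpha_1),\qquad P_1-W_2=-2\ell(x-\alpha_2).$$
The angle $\varphi_e$ is an argument of
$$R=\frac{W_1(x_*)}{P_1(x_*)}=\frac{P_2(x_*)}{W_2(x_*)}=\frac{x_*-\alpha_1}{x_*-\alpha_2}.$$

Put $L=W_2(p)W_2(p')=4\ell^2P_1(\alpha_2)$ and $L'=P_2(v)P_2(v')$. Both are positive, and Heron's formula gives $LL'=(16FF')^2$. Since
$$A|x_*-\alpha_2|^2=Q(\alpha_2)=2\ell(\alpha_1-\alpha_2)P_1(\alpha_2),$$
we obtain
$$\operatorname{Im}R=\frac{(\alpha_1-\alpha_2)\eta}{|x_*-\alpha_2|^2}=\frac{24\ell V}{L},\qquad |R|^2=\frac{Q(v)Q(v')}{Q(p)Q(p')}=\frac{L'}L .$$
Thus $\sin\varphi_e=3\ell V/(2FF')=\sin\theta_e$.

Both angles are real-analytic on the connected space of nondegenerate tetrahedra. So $\cos\varphi_e=\pm\cos\theta_e$ with a constant sign. For the regular tetrahedron of side $1$ we have $x_*=(22+i\sqrt2)/6$ and $\varphi_e=\arccos(-\frac13)=\theta_e$. By continuity, $\varphi_e=\theta_e$ everywhere. ∎

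## 4. The local scale

From now on $\rho=|x-x_*|$ and
$$\Phi(\rho)=\kappa\rho^2(\rho+\eta).$$

**Lemma 4.** *We have $\Phi(d)\asymp\Lambda$. In the Euclidean case $\eta\le d$, and hence $N\lesssim\Lambda$.*

*Proof. Upper bound.* In both cases (7) gives $\int h/Q\,ds=0$. Subtract $A$ times this from (8) at $x_*$, and compare with (10). The result is
$$\kappa=\Big|\int\frac{h(s)\,ds}{(s-x_*)^2(s-x')}\Big| .$$
We have $Q>0$ on $E$, and $|s-x'|\ge|s-x_*|$ on $[v_4,p_1]$. Therefore
$$\kappa\le\frac Ad\int\frac{|h|}{Q}\,ds=\frac{2A}d\int_{v_4}^{p_1}\frac{ds}Q\le\frac{2J}d,\qquad J:=\int_{v_4}^{p_1}\frac{ds}{|s-x_*|^2}\le\min\Big(\frac n{d^2},\frac4d\Big).$$
So $\kappa d^3\lesssim\Lambda$. This suffices in the Euclidean case, where $\eta=\operatorname{Im}x_*\le d$. In the Minkowskian case, (8) also gives $2\kappa\eta=f''(x_*)\le J$, so $\kappa\eta d^2\lesssim\Lambda$.

*Lower bound.* We may assume that $\Phi(d)\le cd$. Let $X_*=\operatorname{Re}x_*$. Since $Z$ has eight points, we can choose
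$$s_1\in[X_*-12d,\,X_*-2d],\qquad s_2\in[X_*+2d,\,X_*+12d]$$
at distance at least $d/2$ from $Z$.

Consider the polygonal path $s_1\to s_1+id\to s_2+id\to s_2$, together with the vertical segment that joins $x_*$ to it. On this connected set, $\rho\le13d$ and $\operatorname{dist}(x,Z)\ge d/2$. Hence $|a|\lesssim|a_*|$ and $|Qa^2|\lesssim\Phi(d)/d$ there.

By (9) and continuity from $x_*$, we get $|f'|\lesssim\Phi(d)/d$ on this set. For small $c$, (6) then forces $h(s_1)=h(s_2)=0$. A point of $E$ lies between $s_1$ and $s_2$, so $s_1\in I_L$ and $s_2\in I_R$. By (6) again,
$$\pi n=\operatorname{Im}\big(f(s_2)-f(s_1)\big)\lesssim\Phi(d).\qquad∎$$

Fix a small absolute constant $c_0\le\frac12$. The disc $\rho\le c_0d$ can meet $\mathbb R$ only in a gap, and we continue $f$ and $a$ analytically to the whole disc. On it, Lemma 4 gives $|Qa^2|\lesssim\kappa\rho(\rho+\eta)\lesssim\rho/d$. So by (9), for $\rho\le c_0d$,
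$$a=a_*\big(1+O(\rho/d)\big),\qquad f'=a_*^2\,Q\,\big(1+O(\rho/d)\big),\qquad|f'|\le1,\qquad |f-f_*|\lesssim\Phi(\rho).\tag{13}$$

At each point of this disc in $\overline{\mathbb H}$, either $h(X)=0$ or $Y\ge d/2$. Lemmas 1(a) and 3(a) therefore give, at these points and for $\Lambda\ge2$,
$$DK=i\,e^{-\beta-\operatorname{Re}f_*}\,a\,e^f\,\big(1+O(1/\Lambda)\big).\tag{14}$$

We also need a global growth estimate. Put $U=P$ if $x_*\in I_R$, and $U=W$ otherwise. All four zeros of $U$ have distance at least $d$ from $x_*$. Two of them have distance $\gtrsim d+\eta$. In the Euclidean case this holds because $\eta\le d$. In the Minkowskian case it holds because $v_2,v_3$ (or $p_2,p_3$) lie beyond $x'$. Hence, for all $x\in\mathbb C$,
$$|U(x)|^{1/2}\lesssim|a_*|^{-1}\Big(1+\frac\rho d\Big)\Big(1+\frac\rho{d+\eta}\Big).\tag{15}$$

## 5. The steepest descent contour

A *branch* is a maximal curve $x(\tau)$ in $\mathbb H$, for $\tau>0$, that starts at $x_*$ and satisfies $f(x(\tau))=f_*-\tau$. Thus $dx/d\tau=-1/f'$. There are two branches in the Euclidean case. There is one in the Minkowskian case, and it starts vertically.

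**Lemma 5.** *Each branch has finite length and ends at a point of $E$. The branches form a simple arc $\gamma$ from a real point $\le v_4$ to a real point $\ge p_1$, and*
$$|Q|\asymp A\rho(\rho+\eta)\quad\text{on }\gamma.\tag{16}$$
*In the Euclidean case, the tangent of $\gamma$ at $x_*$ is a positive multiple of $-e^{i\pi/4}/a_*$, and its argument lies in $(-\frac\pi4,\frac{5\pi}{12})$.*

*Proof.* Since $f=-2\pi ix+O(1)$, a branch stays in a bounded set, and so $\tau$ is bounded. After its start it stays away from the zeros of $f'$, because $\operatorname{Re}f\ge\operatorname{Re}f_*$ at those points. Hence it has finite length and a real endpoint.

The endpoint is not in a gap: near a noncritical point of a gap, the level curve of $\operatorname{Im}f$ through that point is the real axis. The endpoint is not in $(v_4,p_1)$, because $\operatorname{Im}(-1/f')>0$ near each point of that interval.

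*Euclidean case.* The two branches do not meet in $\mathbb H$, by uniqueness for the differential equation. By (6), $\operatorname{Im}f$ is monotone on $(-\infty,v_4]$ and on $[p_1,\infty)$. If both branches ended in the same half-line, the harmonic function $\operatorname{Im}f$ would be constant on a Jordan curve, which is impossible. So they form an arc $\gamma$ as claimed. Estimate (16) holds because $|x-\bar x_*|\ge\max(\rho,\eta)$ on $\overline{\mathbb H}$.

To find the orientation, put $X_*=\operatorname{Re}x_*$ and $H(u)=h(X_*+u)+h(X_*-u)$. Let $u_0=\max\big(0,\min(X_*-v_3,\ p_2-X_*)\big)$. Then $H\ge0$ for $0<u<u_0$, and $H\le0$ for $u>u_0$. By (7),
$$\int_0^\infty\frac{H(u)\,du}{u^2+\eta^2}=0.$$
For $Y>\eta$, the ratio $(u^2+\eta^2)/(u^2+Y^2)$ increases with $u$. Inserting it in this integral gives $\operatorname{Im}f'(X_*+iY)<0$.

So $\operatorname{Re}f$ increases along the vertical ray above $x_*$. This ray therefore misses $\gamma$ and lies in the unbounded component of $\mathbb H\setminus\gamma$, which is on the left of $\gamma$.

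Since $f''(x_*)=24iVa_*^2$, the tangent is parallel to $-e^{i\pi/4}/a_*$. Put $\omega=\sum_i\arg(x_*-v_i)$. From $\operatorname{Im}f'(x_*)=0$ we get
$$\omega+2\pi=\sum_j\arg(x_*-p_j)<\arg x_*+3\pi<\frac\omega4+3\pi,$$
so $0<\omega<4\pi/3$. The vector $-e^{i\pi/4}/a_*$ has argument $\frac\omega2-\frac\pi4\in(-\frac\pi4,\frac{5\pi}{12})$. The upward ray is on its left, so it is the positively oriented tangent.

*Minkowskian case.* Put $b=p_1$ if $x_*\in I_L$, and $b=v_4$ if $x_*\in I_R$. Then $h(s)(s-b)/(s-x_*)\le0$ almost everywhere. By (7), for $x\in\mathbb H$,
$$\operatorname{Im}\frac{(x-b)f'(x)}{x-x_*}=Y\int\frac{h(s)\,(s-b)}{(s-x_*)\,|s-x|^2}\,ds<0 .$$
The function $\Psi=x+(b-x_*)\log(x-b)$ has derivative $(x-x_*)/(x-b)$. So $\operatorname{Im}\Psi$ strictly decreases along the branch.

Suppose $x_*\in I_L$. Then on the branch
$$Y<(b-x_*)\big(\pi-\arg(x-b)\big).$$
This rules out an endpoint to the left of $b$. If $X<b$, then $\pi-\arg(x-b)\le Y/(b-X)$, and so $X>x_*$. Thus the branch lies in the half-plane $X>x_*$ and ends in $[p_1,\infty)$.

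If $x_*\in I_R$, the inequality reads $Y<(x_*-b)\arg(x-b)$. In the same way, the branch lies in $X<x_*$ and ends in $(-\infty,v_4]$.

In both cases $|x-x'|\ge\max(\rho,2\eta)$ on the branch, which gives (16). ∎

A branch may pass very close to points of $Z$, where $a$ blows up, or to poles of $K$. The next lemma shows that this causes no loss.

**Lemma 6.** *Let $d\ge\frac1{100}$ and $0<r\le c_0d$. Let $\gamma_r$ be the part of a branch after its first point with $\rho=r$. Then*
$$D\,\Big|\int_{\gamma_r}K\,dx\Big|\lesssim e^{-\beta}\,\frac{|a_*|\,r}{\Phi(r)}\,e^{-c\Phi(r)} .$$

*Proof.* Let $x(\tau_1)$ be that first point. By (13) and (16), $\tau_1=\int|f'|\,|dx|\gtrsim\Phi(r)$. The last estimate in (13) then shows that $\rho\gtrsim r$ on all of $\gamma_r$.

Put $B=|a_*|r/\Phi(r)$. We claim that
$$\frac{\hat a}{\min(1,|f'|)}\lesssim(1+\tau-\tau_1)^2B\qquad\text{on }\gamma_r.\tag{17}$$

First take a point where $|f'|\le1$. By (9), $|P|\asymp|W|\asymp|a|^{-2}$ and $|f'|\asymp|Q||a|^2$ there. So (15) and (16) give
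$$\frac{|a|}{|f'|}\asymp\frac{|U|^{1/2}}{|Q|}\lesssim\frac{|a_*|}\kappa\Big(\frac1\rho+\frac1d\Big)\Big(\frac1{\rho+\eta}+\frac1{d+\eta}\Big)\lesssim B .$$
Since $\hat a\le|a|$, this gives (17) at such a point.

Now take a point $x$ where $|f'|>1$. Let $\tilde x$ be the last earlier point of $\gamma_r$ with $|f'|\le1$; it exists by (13). Between $\tilde x$ and $x$ the speed is at most $1$, so $|x-\tilde x|\le\tau-\tau_1$. Hence
$$\hat a(x)\le(1+|x-\tilde x|)^2\,\hat a(\tilde x)\lesssim(1+\tau-\tau_1)^2B .$$
This proves (17).

By Cauchy's theorem we may replace $\gamma_r$ by its translate $\gamma_r+i$, joined to the old endpoints by vertical unit segments. The new path has distance at least $1/200$ from the poles. Indeed, its initial point has distance at least $d/2$ from $E$, and its final point lies outside $(v_4,p_1)$.

Since $|\operatorname{Im}f'|\le3\pi$, a vertical shift by at most $1$ changes $\hat a\,e^{\operatorname{Re}f}$ by a bounded factor. By Lemma 1(b) and (17), the integral over the translate is
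$$\lesssim Be^{\operatorname{Re}f_*}\int_{\tau_1}^\infty(1+\tau-\tau_1)^2e^{-\tau}\,d\tau\lesssim Be^{\operatorname{Re}f_*-\tau_1}.$$
The two unit segments obey the same bound, again by (17). Lemma 3(a) finishes the proof. ∎

## 6. Proof of Theorem 2

Apply (15) at $x=x'$ and use (11). Together with the definition of $\eta$, this gives
$$|V|\asymp A\eta,\qquad\Pi\lesssim\frac{A^3}{\kappa}\Big(1+\frac\eta d\Big).\tag{18}$$

**Case 1: $d\ge1/100$.** Here $\Phi(d)\gtrsim1$ by Lemma 4, so we can choose $r\le c_0d$ with $\Phi(r)\asymp1$. Use the arc $\gamma$ in (4), and replace the part of each branch before $\gamma_r$ by a straight segment. Lemmas 1(b), 3(a) and 6, with (13), give
$$|\{6j\}|\lesssim e^{-\beta}|a_*|\,r=e^{-\beta}(\kappa/A)^{1/2}\,r .$$
By (18) and $r\le d$,
$$(\kappa/A)^{1/2}r\,|V|^{1/2}\lesssim\Phi(r)^{1/2}\lesssim1,\qquad(\kappa/A)^{1/2}r\,\Pi^{1/6}\lesssim\Phi(r)^{1/3}\lesssim1 .$$
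This proves the theorem in Case 1.

**Case 2: $d<1/100$.** Now $\Lambda=d$, so Lemma 4 gives $\kappa d(d+\eta)\asymp1$. By (18), $\Pi\lesssim A^3(d+\eta)^2$. It therefore suffices to show that
$$|\{6j\}|\lesssim e^{-\beta}A^{-1/2}(1+\eta)^{-1/2}.\tag{19}$$
In the Euclidean case $\beta=0$ and $\eta\le d$. Then (19) follows from (1) and (3), which give $2A\{6j\}^2\le3$.

Consider the Minkowskian case. Let $z_0$ be the endpoint of the gap at distance $d$ from $x_*$. Distinct points of $Z$ are at least $\frac12$ apart, and no $v_i$ equals a $p_j$. So within distance $1/20$ of $z_0$, the terms of the sum (8) that belong to $z_0$ dominate the others. There $f''$ is nonzero and has the sign of those terms.

Since $f''(x_*)>0$, it follows that $z_0=v_4$ or $z_0=p_1$. Since $f''$ vanishes somewhere between $x_*$ and $x'$, it also follows that $\eta\ge1/50$.

We now estimate Racah's sum term by term. If $z_0=v_4$, the function
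$$|s-v_4|\,\Big|\frac{P(s)}{W(s)}\Big|=\frac s{s-v_1}\cdot\frac{(p_1-s)(p_2-s)(p_3-s)}{(s-v_2)(s-v_3)}$$
decreases on $[x_*,p_1]$ and equals $d$ at $x_*$. If $z_0=p_1$, the function $|s-p_1|\,|W(s)/P(s)|$ likewise increases on $[v_4,x_*]$ and equals $d$ at $x_*$.

Let $x_m$ be the pole of $K$ at distance $u_m=m+\frac14$ from $z_0$. In either case, integrating $\operatorname{Re}f'=\log|P/W|$ gives
$$\operatorname{Re}f(x_m)-\operatorname{Re}f_*\le\int_{-d}^{u_m}\log\frac d{|u|}\,du=d+u_m\log\frac{ed}{u_m}.$$
Also $\operatorname{dist}(x_m,Z)\ge\frac14$, so $|a(x_m)|\lesssim|a_*|\,d^{1/4}(1+m)^2$. By Lemmas 1(b) and 3(a),
$$|\{6j\}|\lesssim e^{-\beta}|a_*|\,d^{1/4}\sum_{m\ge0}(1+m)^2\Big(\frac{ed}{u_m}\Big)^{u_m}\lesssim e^{-\beta}\Big(\frac{\kappa d}A\Big)^{1/2}\lesssim\frac{e^{-\beta}}{(A\eta)^{1/2}} .$$
Since $\eta\ge1/50$, this proves (19). ∎

## 7. Proof of Theorem 1

Put $x=x_*+\eta w$. By (10), (11) and (13), the function $(f-f_*)/N$ is holomorphic and uniformly bounded on $|w|\le c_0$. Its first derivative at $0$ vanishes, and its second derivative there has modulus $27/2$. So on a disc of absolute radius there is a conformal coordinate $u$, with $|du/dw|\asymp1$, such that
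$$f=f_*-Nu^2.\tag{20}$$
In this coordinate $\gamma$ is the real axis.

Suppose first that $N$ is large. Take $r=c\eta$ in Lemma 6. Since $|a_*|\eta\asymp(N/V)^{1/2}$, the tails contribute $O(V^{-1/2}e^{-cN})$ to (4).

On the remaining part of $\gamma$, apply Laplace's method in the variable $u$. Its error terms are uniform, by (13) and Cauchy's estimates. With (10) and the tangent from Lemma 5, we get
$$\int a\,e^f\,dx=-e^{i\pi/4}\sqrt{\frac\pi{12V}}\;e^{f_*}\big(1+O(1/N)\big),\qquad\int|a\,e^f|\,|dx|\lesssim V^{-1/2}e^{\operatorname{Re}f_*}.$$
Insert this and (14) into (4), and use $\Lambda\gtrsim N$ and Lemma 3(b). The result is
$$\sqrt{12\pi V}\,\{6j\}=\cos(S+\pi/4)+O(1/N).$$

For general $M$, keep $M$ terms of Stirling's series in Lemmas 1(a) and 3(a). The factor $1+O(1/\Lambda)$ in (14) becomes
$$\sum_{m<M}s_m(x)+O_M(N^{-M}).\tag{21}$$
Here $s_m$ is a universal homogeneous polynomial of degree $m$ in the quantities $1/(x-z)$, for $z\in Z$, and $1/(p_j-v_i)$. All these quantities are $O(1/N)$ on the disc, by Lemma 4.

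Apply Laplace's expansion to each integral $\int a\,s_m\,e^f\,dx$, and divide by the leading Gaussian term. The $k$-th term of the result is a rational function of $\ell$ and $x_*$. It is homogeneous of degree $-m-k$, and it is $O_{m,k}(N^{-m-k})$ by Cauchy's estimates. Collecting terms of equal degree defines the functions $c_m$ and proves the expansion for large $N$.

The definition of the $c_m$ and the bounds $|c_m|\le C_mN^{-m}$ do not require $N$ to be large. For bounded $N$, the theorem follows from these bounds and from $\sqrt V\,|\{6j\}|\lesssim1$, which is part of Theorem 2. ∎

We record one consequence of (20), valid for all Euclidean spins:
$$\xi=\min(S-\pi v_4,\ \pi p_1-S)\gtrsim N.\tag{22}$$
To see this, let $\Omega$ be the bounded region between $\gamma$ and the real axis. On $\gamma$ we have $\operatorname{Im}f=S$. By (6), along the real part of $\partial\Omega$ the function $\operatorname{Im}f$ falls from $S$ to $\pi v_4$, rises to $\pi p_1$, and falls to $S$.

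The maximum principle gives $\pi v_4\le\operatorname{Im}f\le\pi p_1$ in $\Omega$. But $\Omega$ contains a half-disc of absolute radius in the coordinate $u$. On it, $\operatorname{Im}f=S-N\operatorname{Im}(u^2)$ takes both values $S\pm cN$. This proves (22).

## 8. Proof of Theorem 3

Let $\delta$ be a small absolute constant, to be fixed in §8.2, and take $C_0$ large in terms of $\delta$.

When the disc $\rho\le c_0d$ meets a gap, put $\sigma=1$ for $I_L$ and $\sigma=-1$ for $I_R$. Let $\tilde a$ and $\psi$ be the analytic continuations, from that gap, of $|a|$ and of $\operatorname{Re}f-\operatorname{Re}f_*-\beta$. By (6), $\operatorname{Im}f$ equals $\pi v_4$ on $I_L$ and $\pi p_1$ on $I_R$. So, provided the gap matches the type of the spins, (14) becomes
$$DK=-\sigma\varepsilon\,\tilde a\,e^{\psi}\big(1+O(1/\Lambda)\big).\tag{23}$$
In the Minkowskian case the gap matches the type by definition.

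### 8.1 Separated saddles: $\eta\ge\delta^2d$

*Euclidean case.* Here $N\gtrsim\Lambda$ by (11) and Lemma 4, so $\xi\gtrsim\Lambda$ by (22). By the definitions of $\xi$ and $\varepsilon$,
$$\cos(S+\pi/4)=\varepsilon\cos(\xi-\pi/4).$$
The claim now follows from Theorem 1 and
$$\sqrt\pi\,|\zeta|^{1/4}\operatorname{Ai}(\zeta)=\cos(\xi-\pi/4)+O(1/\xi).$$

*Minkowskian case.* Here $f''(x_*)d^2\asymp\Lambda$. Integrating (13) from $x_*$ toward $x'$ over a length $cd$ gives $\xi\gtrsim\Lambda$. By Lemma 6 with $r=cd$, the tail contributes $O(|V|^{-1/2}e^{-\beta-c\Lambda})$.

Since $\tilde ae^\psi$ is real on the gap, $2i\operatorname{Im}\int\tilde ae^\psi dx$ over the initial part of the branch is the integral over that part together with its mirror image. This is a full Laplace integral with large parameter $\Lambda$, and it is treated as in Section 7. Equations (4), (10) and (23) give
$$\{6j\}=\frac{\varepsilon\,e^{-\xi}}{2\sqrt{12\pi|V|}}\big(1+O(1/\Lambda)\big).$$
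The claim follows from $2\sqrt\pi\,\zeta^{1/4}\operatorname{Ai}(\zeta)=e^{-\xi}(1+O(1/\xi))$.

### 8.2 Close saddles: $\eta<\delta^2d$

Until $\delta$ is fixed, implied constants in this subsection do not depend on $\delta$.

The real point $X_0=\frac12(x_*+x')$ lies in a gap. In the Euclidean case, (13) and Lemma 4 give
$$|S-\operatorname{Im}f(X_0)|\lesssim\Phi(\eta)\lesssim\delta^6n .$$
For small $\delta$ this is less than $\pi n/2$, so the gap matches the type and (23) applies. In both cases,
$$\psi(x_*)+\psi(x')=0,\qquad|\psi(x_*)|=\xi,\qquad\operatorname{Re}\psi(x_*)=-\beta.\tag{24}$$

*The cubic normal form.* Put $x=X_0+\sigma\delta d\,w$ and $\lambda=\kappa(\delta d)^3$. Since $a^2=\sigma\tilde a^2$, (13) gives
$$\frac{\psi-\psi(X_0)}{\lambda}=\frac{w^3}3+O(\delta)\qquad(|w|<1).$$

Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on the unit disc that are real on $(-1,1)$. Consider the polynomial map
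$$\mathcal B\times\mathbb R^2\to\mathcal B,\qquad(u,\mu,\nu)\mapsto u^3/3-\mu u+\nu .$$
Its derivative at $(w,0,0)$ is $(\dot u,\dot\mu,\dot\nu)\mapsto w^2\dot u-\dot\mu w+\dot\nu$, which is an isomorphism. By the inverse function theorem, for small $\delta$ there are $u=w+O(\delta)$ and $\mu=O(\delta)$ such that $\psi-\lambda(u^3/3-\mu u)$ is constant.

On $|w|<\frac12$ the map $u$ is univalent, with derivative $1+O(\delta)$. It sends the two saddles to $\pm\sqrt\mu$. So $\mu<0$ in the Euclidean case and $\mu>0$ in the Minkowskian case. By (24) the constant is zero, and
$$\psi=\lambda(u^3/3-\mu u),\qquad\zeta=\lambda^{2/3}\mu .$$

*The amplitude.* On $|u|\le\frac13$ put
$$g(u)=\sigma\tilde a\,\frac{dx}{du}=\delta d\,|a_*|\,(1+O(\delta)).$$
At either saddle, $f''\cdot(dx/du)^2=2\lambda u$ and $f''=\sigma Q'\tilde a^2$. Hence $g^2=2\sigma\lambda u/Q'(x)$ there. Both $u$ and $Q'$ change sign when the saddles are exchanged. So $g$ takes the same value $g_*$ at both saddles. This value is positive, and
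$$g_*^2=\frac{\lambda|\mu|^{1/2}}{12|V|},\qquad\text{that is,}\qquad g_*\lambda^{-1/3}=\frac{|\zeta|^{1/4}}{\sqrt{12|V|}}.\tag{25}$$
Consequently $g=g_*+(u^2-\mu)g_1$, where $g_1$ is holomorphic and $|g_1|+|g_1'|\lesssim g_*$ on $|u|\le0.3$.

*The contour.* Take $r=\delta d/4$ in Lemma 6, and remove the tails from $\gamma$. If $\sigma=-1$, replace the remaining part by its reversed mirror image; this does not change the imaginary part in (4).

In the $u$-plane we obtain the part, inside $|u|\le0.3$ and ending where $|u|\asymp1$, of the following steepest descent contour $\mathcal C$ of the cubic:

* if $\mu>0$, it runs from $u_*=\sqrt\mu$ to $\infty e^{i\pi/3}$;
* if $\mu<0$, it runs from $-\infty$ through $u_*=i\sqrt{|\mu|}$ to $\infty e^{i\pi/3}$.

The orientation in the second case follows from the last assertion of Lemma 5 and from $du/dw=1+O(\delta)$.

Now fix $\delta$ small enough for all of the above. Then $\lambda\asymp\Lambda$ and $g_*\asymp d|a_*|$. By (4), (23) and Lemma 6,
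$$\{6j\}=\frac\varepsilon\pi\operatorname{Im}\int g\,e^{\psi}\big(1+O(1/\Lambda)\big)\,du+O\big(g_*e^{-\beta-c\Lambda}\big),\tag{26}$$
where the integral is over the truncated contour.

*Evaluation.* Airy's integral gives
$$\operatorname{Im}\int_{\mathcal C}e^\psi\,du=\pi\lambda^{-1/3}\operatorname{Ai}(\zeta).$$
On $\mathcal C$ put $t=|u-u_*|$ and $\tau=\psi(u_*)-\psi(u)\ge0$. Then $|d\psi/du|\asymp\lambda t(t+|u_*|)$ and $\tau\lesssim\lambda t^2(t+|u_*|)$. Hence
$$\Big|\frac{du}{d\tau}\Big|\lesssim\lambda^{-1/3}\min\big(\tau^{-2/3},\,|\zeta|^{-1/4}\tau^{-1/2}\big),$$
and therefore
$$\int_{\mathcal C}|e^\psi|\,|du|\lesssim\mathcal E:=\lambda^{-1/3}(1+|\zeta|)^{-1/4}e^{-\beta}.$$

There are three errors to estimate in (26).

1. The factor $O(1/\Lambda)$ contributes $O(g_*\mathcal E/\Lambda)$.
2. We have $(u^2-\mu)e^\psi=\lambda^{-1}\frac{d}{du}e^\psi$. One integration by parts shows that the term containing $g_1$ contributes $O(g_*\mathcal E/\lambda)$, plus boundary terms. At the truncation points $\tau\gtrsim\Lambda$, so the boundary terms there are $O(g_*e^{-\beta-c\Lambda})$. If $\mu>0$, the boundary term at $u_*$ is real and does not contribute.
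3. Restoring the full contour $\mathcal C$ in the term containing $g_*$ costs $O(g_*e^{-\beta-c\Lambda})$.

Since $|\zeta|\lesssim\lambda^{2/3}$, the exponentially small errors are also $O(g_*\mathcal E/\Lambda)$. Thus
$$\{6j\}=\varepsilon\,g_*\lambda^{-1/3}\operatorname{Ai}(\zeta)+O(g_*\mathcal E/\Lambda).$$
By (25), this is Theorem 3. ∎

## 9. Sharpness

Fix $t>0$. Take the pairs of opposite spins
$$(3k,3k),\qquad(4k,4k),\qquad(5k,\,5k-m),\qquad m=\lfloor tk^{1/3}\rfloor .$$
As $k\to\infty$, the shape tends to a $3\times4$ rectangle with its diagonals. For that shape $v_i=12$, $(p_1,p_2,p_3)=(14,16,18)$ and $Q=(10x-144)^2$. Hence $\Lambda\asymp k$ and $\eta/d\to0$.

For opposite edge lengths $(\ell_1,\ell_1)$, $(\ell_2,\ell_2)$, $(\ell_3,\ell_4)$, the Cayley–Menger formula reads
$$144V^2=\big(\ell_3^2\ell_4^2-(\ell_1^2-\ell_2^2)^2\big)\big(2\ell_1^2+2\ell_2^2-\ell_3^2-\ell_4^2\big).$$
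So $V^2\sim40mk^5$, while $\Pi\sim(6k^2)^4$. Thus $N\to(40t)^{3/2}/6^4$, which can be any positive number. By (11) and (13), $\xi\sim\frac23\kappa\eta^3=\frac92N$.

By Theorem 3, the error in the first inequality of Theorem 1 converges to
$$\Big|\sqrt\pi\,|\zeta|^{1/4}\operatorname{Ai}(\zeta)-\cos\Big(\xi-\frac\pi4\Big)\Big|=\frac5{72\,\xi}\Big|\sin\Big(\xi-\frac\pi4\Big)\Big|+O(\xi^{-2}),$$
where $\xi$ and $\zeta$ now denote the limiting values. Choose $t$ large and such that the sine equals $1$. This shows that $C/N$ in Theorem 1 cannot be replaced by any function that is $o(1/N)$ as $N\to\infty$.

Along the same sequences, Theorem 3 gives
$$\Pi^{1/6}\,|\{6j\}|\longrightarrow2^{-4/3}\,|\operatorname{Ai}(\zeta)| .$$
So the order $\Pi^{-1/6}$ in Theorem 2 is attained near flat tetrahedra. The orders $V^{-1/2}$ and $e^{-\beta}|V|^{-1/2}$ are attained in the Euclidean and Minkowskian regions, by Theorem 1 and §8.1.
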